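\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dist}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title{Sharp weighted approximation with primes on irrational lines}
\author{Claude}
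\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $c>0$ be irrational with Diophantine exponent $\omega\ge1$, and put
$\theta=\min\{\omega/(\omega+2),3/7\}$, so that $\theta\ge1/3$. We show that,
if $0<\kappa<\theta$, then for almost all $x>0$ the system
\[
0<px-r<p^{\kappa-1}\log p,\qquad 0<pcx-s<p^{-\kappa}
\]
has infinitely many solutions in primes $p,r$ and integers $s$. The same holds
with the two bounds interchanged. Neither the power of $p$ nor the power of
$\log p$ can be lowered. Thus either of the two exponents $1/3$ in a theorem of
Jiang can be doubled for every irrational slope, and both can be raised together
for every very well approximable slope. Outside a set of slopes of Hausdorff
dimension at most $2/3$, both bounds may be taken to be $(p^{-1}\log p)^{1/2}$.
The prime numerators are produced by Harman's sieve, using a factorable weight
and the recently established zero-free half-plane for Dirichlet $L$-functions.
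A mean-square estimate extending over many scales gives the metric conclusion.
\end{abstract}
\maketitle

\section{Introduction}

Write $\PP$ for the set of primes. Harman \cite{Harman1988} proved the analogue
of Khintchine's theorem for quotients of two primes, and Jones \cite{Jones2001}
extended it to several dimensions. Power curves were studied by Harman and Jones
\cite{HJ2002}, and Jiang \cite{JiangCurves} has reached the optimal exponent
$1/2$ on them when one numerator is unrestricted. We are concerned with the line
$(x,cx)$. Given positive functions $\psi_1(t),\psi_2(t)$, let
$W_c(\psi_1,\psi_2)$ be the set of $x>0$ for which
\begin{equation}\label{eq:system}
0<px-r<\psi_1(p),\qquad 0<pcx-s<\psi_2(p)
\end{equation}
has infinitely many solutions $(p,r,s)\in\PP\times\PP\times\ZZ$. Call a subset
of $(0,\infty)$ \emph{full} if its complement is Lebesgue-null. For irrational
$c>1$, Baier and Ghosh \cite{BG2015} showed that
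$W_c(t^{-\kappa},t^{-\kappa})$ is full when $\kappa<1/5$, and Jiang
\cite[Theorem~1.1]{Jiang} extended this to $\kappa<1/3$.

In Jiang's theorem the product of the two bounds is about $p^{-2/3}$. We lower it
to $p^{-1}\log p$ for every irrational slope. For irrational $\alpha$, let
$\omega(\alpha)\in[1,\infty]$ be the supremum of those $\nu$ for which
$\dist{q\alpha}<q^{-\nu}$ has infinitely many solutions $q\ge1$, and put
\[
\theta(\alpha)=\min\Bigl\{\frac{\omega(\alpha)}{\omega(\alpha)+2},\frac37\Bigr\},
\]
with $\theta(\alpha)=3/7$ if $\omega(\alpha)=\infty$. Thus $\theta(\alpha)\ge1/3$,
and the inequality is strict whenever $\alpha$ is very well approximable, that
is, whenever $\omega(\alpha)>1$.

\begin{theorem}\label{thm:main}
Let $c>0$ be irrational.
\begin{enumerate}
\item[(i)] If $0<\kappa<\theta(c)$, then for almost every $x>0$ each of the systems
\begin{alignat*}{2}
0&<px-r<p^{\kappa-1}\log p,&\qquad 0&<pcx-s<p^{-\kappa},\\
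0&<px-r<p^{-\kappa},&\qquad 0&<pcx-s<p^{\kappa-1}\log p
\end{alignat*}
has infinitely many solutions $(p,r,s)\in\PP\times\PP\times\ZZ$.
\item[(ii)] If $\sigma,\tau>0$, $\sigma+\tau=1$ and $b_1+b_2<1$, then
$W_c\bigl(t^{-\sigma}(\log t)^{b_1},t^{-\tau}(\log t)^{b_2}\bigr)$ is null.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:powers}
For every irrational $c>0$ there is a full set contained in
$W_c(t^{-\sigma},t^{-\tau})$ for all $\sigma,\tau>0$ with
\[
\sigma+\tau<1,\qquad \min\{\sigma,\tau\}<\theta(c).
\]
\end{corollary}

In particular, the pair of exponents $(1/3-\eps,1/3-\eps)$ in \cite{Jiang} may
always be replaced by $(2/3-\eps,1/3-\eps)$, by $(1/3-\eps,2/3-\eps)$, or by
$(\theta(c)-\eps,\theta(c)-\eps)$. The last pair is $(3/7-\eps,3/7-\eps)$ as soon
as $\omega(c)\ge3/2$. The restriction $\kappa<\theta(c)$ can be dropped for all
but a thin set of slopes.

\begin{theorem}\label{thm:slopes}
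For $1/3\le\kappa<1/2$, the conclusion of Theorem~\ref{thm:main}\textup{(i)} holds
for all $c>0$ outside a set of Hausdorff dimension at most $2\kappa/(1+\kappa)$.
For all $c>0$ outside a set of Hausdorff dimension at most $2/3$, the set
$W_c(\psi,\psi)$ with $\psi(t)=(t^{-1}\log t)^{1/2}$ is full.
\end{theorem}

One expects the equal exponents $1/2-\eps$ to be admissible for every irrational
slope. We do not prove this, and for an individual slope with $\omega(c)=1$, such
as $\sqrt2$, we do not raise both exponents above $1/3$ at once. The next result
shows that what remains is exactly a question about the distribution of $cr$
modulo one.

\begin{theorem}\label{thm:critical}
Let $c>0$ be irrational, and let $\kappa^*(c)$ be the supremum of those
$\kappa\ge0$ for which
\begin{equation}\label{eq:series}
\sum_{r\in\PP,\ \dist{cr}<r^{-\kappa}}r^{-\kappa}
\end{equation}
diverges. Then $W_c(t^{-\kappa},t^{-\kappa})$ is full for $0<\kappa<\kappa^*(c)$
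and null for $\kappa>\kappa^*(c)$.
\end{theorem}

It follows that $\theta(c)\le\kappa^*(c)\le1/2$. We also determine the size of
the null sets beyond the critical line.

\begin{theorem}\label{thm:dimension}
Let $c>0$ be irrational, $\sigma+\tau\ge1$ and $0<\min\{\sigma,\tau\}<\theta(c)$. Then
\[
\dim_{\mathrm H}W_c(t^{-\sigma},t^{-\tau})
=\frac{2-\min\{\sigma,\tau\}}{1+\max\{\sigma,\tau\}}.
\]
\end{theorem}

The arithmetic part of the paper is Proposition~\ref{prop:lower}, a lower bound
of the expected order for the number of primes $r$ with
$0<\{\alpha r\}\ll r^{-\kappa}$, where $\kappa<\theta(\alpha)$. For general
irrational $\alpha$ the best published exponent is Matom\"aki's $1/3$
\cite{Matomaki2009}, which is also what the Generalized Riemann Hypothesis gives
directly (see \cite{Irving}). Leung and Sachpazis \cite{LS} report that Maynard
has obtained an unspecified larger exponent in unpublished notes. Unusually good
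approximations to $\alpha$ were used by Balog in the inhomogeneous problem, with
exponent $9/28$; see the account in \cite{Li}. As in \cite{Matomaki2009}, we
approximate $\alpha$ by $a/q$ and ask that $ar$ have a small residue modulo $q$.
We also require this residue to be a product of many short factors. These can be
shared out so as to balance two mean squares of character sums, which gives a
very wide type II range. The device is borrowed from work on large prime factors
of integers in short intervals \cite{HB1996}. Cancellation in one short factor
comes from the zero-free half-plane in the preprint \cite{OpenAI}.
Theorems~\ref{thm:slopes} and~\ref{thm:critical} do not depend on \cite{OpenAI},
and neither does the case $\min\{\sigma,\tau\}<1/3$ of
Corollary~\ref{cor:powers}; see Remark~\ref{rem:matomaki}.

In the metric part we compute first moments by fixing the numerator, as in
\cite{Jiang}. The Fourier upper bound of that paper is limited to exponents below
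$1/3$. We replace it by sieve estimates for overlaps, in the manner of Harman
\cite{HarmanMetric}, which apply to arbitrary sets of numerators. The singular
series in these estimates is unbounded. We show that it can be large only for few
pairs of numerators, and that spreading the numerators over many dyadic scales
makes those pairs harmless. The use of many scales also produces the sharp power
of the logarithm.

Throughout, $e(t)=\exp(2\pi it)$, while $\{t\}$ and $\dist t$ denote the
fractional part of $t$ and its distance from $\ZZ$. We write $\mu$, $\varphi$ and
$d(\cdot)$ for the M\"obius, Euler and divisor functions, and $|E|$ for Lebesgue
measure. The letters $p$ and $r$, with or without decoration, denote primes.
Implied constants may depend on any parameter described as fixed.

\section{The arithmetic input and a factorable weight}

In this section we construct a weight supported on integers $n$ with
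$\{\alpha n\}$ small, and prove type I and type II estimates for it in
Lemma~\ref{lem:bilinear}. We begin with the information needed about zeros. Any
constant below $1$ would serve in place of $7/8$.

\begin{lemma}[The zero-free input]\label{lem:zerofree}
For every nonprincipal character $\chi$ modulo $q$ and every $U\ge2$,
\[
\sum_{U<p\le2U}\chi(p)\ll U^{7/8}(\log qU)^2 .
\]
\end{lemma}

\begin{proof}[Derivation from \cite{OpenAI}]
The main theorem of \cite{OpenAI} states that no Dirichlet $L$-function has a zero
with real part greater than $7/8$. By the functional equation, the nontrivial
zeros $\varrho$ attached to the primitive character inducing $\chi$ satisfy
$1/8\le\operatorname{Re}\varrho\le7/8$. Hence
$\sum_{|\operatorname{Im}\varrho|\le U}|\varrho|^{-1}\ll(\log qU)^2$. Now use the
explicit formula \cite[Chapter~19]{Davenport}, truncated at height $U$, and
partial summation.
\end{proof}

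For this section and the next, fix an irrational $\alpha$, an exponent
$0<\kappa<\theta(\alpha)$ and a constant $0<\eps\le1$. The inequality
$\kappa<\nu/(\nu+2)$ is equivalent to $(1+\nu)(1-\kappa)>1+\kappa$. We may
therefore fix $0<\nu<\omega(\alpha)$ and $\eta>0$ with
\begin{equation}\label{eq:eta}
\kappa+6\eta<\frac37,\qquad (1+\nu)(1-\kappa-6\eta)>1+\kappa .
\end{equation}
There are reduced fractions $a/q$ with $|\alpha-a/q|<q^{-1-\nu}$ and $q$
arbitrarily large. Take one, and let $Y$ be any number with
\begin{equation}\label{eq:scale}
Y^{1-\kappa-6\eta}\le q\le Y^{1-\kappa-5\eta}.
\end{equation}
Put
\[
L=\eps qY^{-\kappa},\qquad D=Y^{\kappa+4\eta},\qquad k=\lceil2/\eta\rceil .
\]
By \eqref{eq:eta} and \eqref{eq:scale},
\begin{equation}\label{eq:sizes}
D\le Y^{3/7},\qquad Dq\le Y^{1-\eta},\qquad L\gg Y^{1/7+6\eta},\qquad
\max\Bigl\{1,\frac qD,\frac{q^2}Y\Bigr\}\ll LY^{-4\eta}.
\end{equation}

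Choose powers of two $U_1,\dots,U_{k-1}$ in $[L^{1/k-1/(2k^2)},L^{1/k}]$, and
define $U_k$ by $U_1\cdots U_k=2^{-k-1}L$. There are $\gg(\log Y)^{k-1}$ choices,
and all estimates below are uniform in the choice. For large $q$, each $U_i$ lies
in $[L^{1/(2k)},L^{2/k}]$, so
\begin{equation}\label{eq:U}
Y^{1/(14k)}\le U_i\le Y^\eta\qquad(1\le i\le k).
\end{equation}
For $i<k$, let $\cL_i$ be the set of primes in $(U_i,2U_i]$ not dividing $q$. Let
$\cL_k$ be the set of all integers in $(U_k,2U_k]$ coprime to $q$. Then
$\#\cL_i\gg U_i/\log Y$ for $i<k$ and $\#\cL_k\gg U_k\varphi(q)/q$, whence
\begin{equation}\label{eq:Pi}
\Pi:=\prod_{i=1}^k\#\cL_i\gg\frac{\varphi(q)Y^{-\kappa}}{(\log Y)^{k-1}}.
\end{equation}
With $P_i(\chi)=(\#\cL_i)^{-1}\sum_{\ell\in\cL_i}\chi(\ell)$, our weight is
\begin{equation}\label{eq:weight}
V(n)=\frac{\varphi(q)}{\Pi}\,
\#\Bigl\{(\ell_i)\in\prod_{i=1}^k\cL_i:\ an\equiv\ell_1\cdots\ell_k\ (\mathrm{mod}\ q)\Bigr\}
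=\sum_{\chi\bmod q}\chi(an)\prod_{i=1}^k\overline{P_i(\chi)}.
\end{equation}
Every product $\ell_1\cdots\ell_k$ lies in $(2^{-k-1}L,L/2]$, and
$Y|\alpha-a/q|=o(Y^{-\kappa})$ by \eqref{eq:eta}. For large $q$ we therefore have
\begin{equation}\label{eq:support}
0<\{\alpha n\}<\eps Y^{-\kappa}\qquad\text{whenever }Y<n\le2Y\text{ and }V(n)>0.
\end{equation}
Writing $\chi_0$ for the principal character modulo $q$, set
\[
w(n)=\bigl(V(n)-\chi_0(n)\bigr)\ind_{(Y,2Y]}(n).
\]

We shall separate variables by means of the identity
\begin{equation}\label{eq:separate}
\ind_{u\le v}=\int_0^1e(tv)e(-tu)\sum_{j=0}^Ne(-jt)\,dt
\qquad(u,v\in\ZZ,\ |u-v|\le N).
\end{equation}
The inner sum has $L^1$ norm $O(\log N)$. Suppose that a bilinear sum is
restricted by an inequality between an integer $u\le2Y$ depending on one group of
variables and a real quantity depending on the other. After rounding and
truncating the latter, \eqref{eq:separate} removes the restriction. The cost is a
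factor $O(\log Y)$ and a unimodular twist of the coefficients.

\begin{lemma}\label{lem:bilinear}
There is a fixed $\eta_1>0$ such that, for all complex $f_m,g_n$ bounded by $1$,
\begin{align}
\sum_{D\le m\le Y/D}\ \sum_nf_mg_nw(mn)&\ll Y^{1-\eta_1},\label{eq:typeII}\\
\sum_{m\le Y/D}f_m\sum_nw(mn)&\ll Y^{1-\eta_1}.\label{eq:typeI}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:typeII}, restrict to dyadic ranges $M<m\le2M$ and $N<n\le2N$, where
$MN\asymp Y$ and $M,N\gg D$. Remove the condition $Y<mn\le2Y$ by
\eqref{eq:separate}. By \eqref{eq:weight}, it then suffices to save a fixed power
of $Y$ in
\[
\Sigma=\sum_{\chi\ne\chi_0}|A(\chi)B(\chi)|\prod_{i=1}^k|P_i(\chi)|,\qquad
A(\chi)=\sum_{M<m\le2M}f_m\chi(m),\quad B(\chi)=\sum_{N<n\le2N}g_n\chi(n).
\]

Put $M^*=\max\{1,q/M\}$ and $N^*=\max\{1,q/N\}$. By \eqref{eq:sizes} we have
$M^*N^*\ll LY^{-4\eta}$, whereas $U_2\cdots U_k\gg LY^{-\eta}$. Write
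$U_S=\prod_{i\in S}U_i$. Let $S$ be the shortest initial segment of
$\{2,\dots,k\}$, possibly empty, with $U_S\ge M^*$, and let $S'$ consist of the
remaining indices in $\{2,\dots,k\}$. Then $U_S\le Y^\eta M^*$ by \eqref{eq:U},
so $U_{S'}\gg LY^{-2\eta}/M^*\gg Y^{2\eta}N^*$. Hence
\[
MU_S\ge q,\qquad NU_{S'}\ge q .
\]

The product $A\prod_{i\in S}P_i$ is a character sum of length $O(MU_S)$ whose
coefficients are at most $Y^{o(1)}/U_S$. Orthogonality gives
\[
\sum_{\chi\bmod q}\Bigl|A(\chi)\prod_{i\in S}P_i(\chi)\Bigr|^2
\ll(q+MU_S)\,MU_S\,\frac{Y^{o(1)}}{U_S^2}\ll M^2Y^{o(1)}.
\]
The same argument bounds the mean square of $B\prod_{i\in S'}P_i$ by
$N^2Y^{o(1)}$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:zerofree} and
\eqref{eq:U},
\[
\Sigma\ll Y^{1+o(1)}\max_{\chi\ne\chi_0}|P_1(\chi)|\ll Y^{1-1/(112k)+o(1)}.
\]

In \eqref{eq:typeI}, the terms with $m\ge D$ are covered by \eqref{eq:typeII},
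and those with $(m,q)>1$ vanish. If $(m,q)=1$, the function
$n\mapsto V(mn)-\chi_0(mn)$ has period $q$. Over a period its sum is zero and the
sum of its absolute values is at most $2\varphi(q)$. The terms with $m<D$
therefore contribute at most $2Dq\le2Y^{1-\eta}$.
\end{proof}

\section{Lower bounds for the prime numerators}

We now apply Harman's sieve \cite{HarmanSieve} to the weight $V$.
Lemma~\ref{lem:minorant} evaluates $V$ against a minorant for the primes, and
Lemma~\ref{lem:loss} shows that the minorant has positive mean. Together they give
Proposition~\ref{prop:lower}.

Let $\rho(n,y)$ be $1$ if $n$ has no prime factor below $y$, and $0$ otherwise.
Put $z=Y^{1/7}$. For $Y<n\le2Y$, two applications of Buchstab's identity give
\begin{equation}\label{eq:buchstab}
\ind_\PP(n)=\rho(n,z)-\sum_{\substack{z\le p\le\sqrt{2Y}\\p\mid n}}\rho(n/p,z)+\beta(n),
\qquad
\beta(n)=\sum_{\substack{z\le p'<p\le\sqrt{2Y}\\pp'\mid n}}\rho\Bigl(\frac n{pp'},p'\Bigr).
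\end{equation}
In a nonzero term of $\beta(n)$, the prime $p'$ is the least prime factor of $n$.
Thus $\beta(n)=0$ unless $\rho(n,z)=1$, and in that case $\beta(n)$ counts the
primes $p\le\sqrt{2Y}$ dividing $n$ other than the least one. Write
$\beta=\beta_1+\beta_2$, where $\beta_1$ is the restriction of $\beta$ to integers
having a divisor in $[Y^{3/7},Y^{4/7}]$. Our minorant is $\ind_\PP-\beta_2$.

\begin{lemma}\label{lem:minorant}
We have $\sum_n\bigl(\ind_\PP(n)-\beta_2(n)\bigr)w(n)\ll Y^{1-\eta_1+o(1)}$.
\end{lemma}

\begin{proof}
Recall that $[Y^{3/7},Y^{4/7}]\subset[D,Y/D]$. The first two terms on the right of
\eqref{eq:buchstab} contribute
\[
\sum_{m\le Y^{4/7}}f_m\sum_n\rho(n,z)w(mn)
=\sum_{m\le Y^{4/7}}f_m\sum_d\mu(d)\sum_hw(mdh)
\]
for certain $|f_m|\le1$, where $d$ runs over squarefree integers with all prime
factors below $z$. The terms with $md\le Y^{4/7}$ are acceptable by
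\eqref{eq:typeI} and the divisor bound. In the other terms, adjoin the prime
factors of $d$ to $m$ in decreasing order until $Y^{4/7}$ is passed. This gives a
unique factorization $d=d_1pd_2$ with
\[
md_1\le Y^{4/7}<md_1p,
\]
in which the prime factors of $d_1$ exceed $p$ and those of $d_2$ are less than
$p$. Since $p<z$, we have $md_1>Y^{3/7}$. Also $\mu(d)=-\mu(d_1)\mu(d_2)$. The
groups of variables $(m,d_1)$ and $(p,d_2,h)$ are linked only by two inequalities,
which compare $p$ with $Y^{4/7}/(md_1)$ and with the least prime factor of $d_1$.
We remove them by \eqref{eq:separate} and apply \eqref{eq:typeII} with the divisor
bound.

It remains to treat $\beta_1$. On its support, $n=p_1\cdots p_j$ with
$p_1\ge\dots\ge p_j\ge z$ and $j\le7$. Classify these tuples according to $j$, the
equalities among the $p_i$, and the position of every subproduct relative to
$Y^{3/7}$, $\sqrt{2Y}$ and $Y^{4/7}$. There are $O(1)$ classes, and $\beta_1$ is
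constant on each. On a class where it is nonzero, a fixed subproduct $m$ lies in
$[Y^{3/7},Y^{4/7}]$. Each inequality defining the class either involves only the
primes in $m$, or involves only the other primes, or can be removed by
\eqref{eq:separate}. Hence \eqref{eq:typeII} applies again.
\end{proof}

\begin{lemma}\label{lem:loss}
For large $Y$, we have $\sum_{Y<n\le2Y}\beta_2(n)\le0.99\,Y/\log Y$.
\end{lemma}

\begin{proof}
For $n=p_1\cdots p_j$ as above, put $u_i=7\log p_i/\log n$. Let $\cD_j$ be the
compact set of vectors with $u_1\ge\dots\ge u_j\ge1$ and $\sum u_i=7$ which have
no subsum in the open interval $(3,4)$. If $\beta_2(n)\ne0$, then $(u_i)$ is within
$o(1)$ of $\cD_j$. By the prime number theorem, the number of $n\in(Y,2Y]$ whose
vector is within $o(1)$ of a given finite union of closed polytopes
$\cD\subset\cD_j$ is at most
\[
\Bigl(7\int_{\cD}\frac{du_1\cdots du_{j-1}}{u_1\cdots u_j}+o(1)\Bigr)\frac Y{\log Y}.
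\]
Volume may be measured in any $j-1$ of the coordinates. We have
$\beta_2(n)\le j-1$, and $\beta_2(n)\le j-2$ near the part of $\cD_j$ where
$u_1\ge4$. On $\cD_j$ we also have $u_1\cdots u_j\ge1+\sum(u_i-1)=8-j$.

If $j\le2$, there is no contribution, since $u_1\ge4$ on $\cD_2$.

If $j=3$ and $u_1\le3$, the vector lies in the triangle whose vertices are the
permutations of $(3,3,1)$. This triangle has area $2$, so its ordered part has
area $1/3$, and $u_1u_2u_3\ge9$ on it by concavity of the logarithm. If $j=3$ and
$u_1\ge4$, then $u_2\ge u_3\ge1$ and $u_2+u_3\le3$, a region of area $1/4$.

If $j=4$, then $u_1\ge4$ forces the vector $(4,1,1,1)$, and $u_2+u_3\ge4$ forces
$(2,2,2,1)$. Apart from these points, $u_1\le3$ and $u_2+u_3\le3$. The three
numbers $3-u_2-u_3$, $3-u_2-u_4$ and $3-u_3-u_4$ are then nonnegative, with sum
$2u_1-5\le1$. This change of variables has Jacobian $2$. Allowing for the ordering
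of $u_2,u_3,u_4$, the volume is at most $\frac12\cdot\frac16\cdot\frac16=\frac1{72}$.

If $j=5$, then $u_3+u_4+u_5\ge4$ unless $u_3=u_4=u_5=1$. Outside a null set we
thus have $u_1+u_2\le3$ and $u_3\ge4/3$. Hence $u_1\in[4/3,5/3]$,
$u_2,u_3\in[4/3,3/2]$ and $u_4\in[1,3/2]$, and the volume is at most $1/216$.

If $j\ge6$, the three smallest coordinates have sum at most $7/2$, and therefore
all equal $1$. Thus $\cD_j$ is null.

Altogether, the coefficient of $Y/\log Y$ is at most $o(1)$ plus
\[
7\Bigl(\frac2{3\cdot9}+\frac1{4\cdot5}+\frac3{72\cdot4}+\frac4{216\cdot3}\Bigr)
=\frac{14}{27}+\frac7{20}+\frac7{96}+\frac7{162}<0.985 .\qedhere
\]
\end{proof}

For real $\alpha$, write
\[
\cR(\alpha;Y,\delta)=\{r\in\PP:\ Y<r\le2Y,\ 0<\{\alpha r\}<\delta\}.
\]

\begin{proposition}\label{prop:lower}
Fix an irrational $\alpha$, and fix $0<\kappa<\theta(\alpha)$ and $0<\eps\le1$.
There is $\gamma>0$ such that, for a sequence of values of $X$ tending to infinity,
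\[
\#\cR(\alpha;Y,\eps Y^{-\kappa})\gg\frac{Y^{1-\kappa}}{\log Y}
\qquad\text{for all }Y\in[X,X^{1+\gamma}].
\]
\end{proposition}

\begin{proof}
For each $q$, the values of $Y$ allowed by \eqref{eq:scale} form an interval
$[X,X^{1+\gamma}]$ with $\gamma=\eta/(1-\kappa-6\eta)$. Primes exceeding $Y$ are
coprime to $q$, and $V,\beta_2\ge0$. Lemmas~\ref{lem:minorant} and~\ref{lem:loss}
therefore give
\[
\sum_{Y<r\le2Y}V(r)\ge\sum_{Y<n\le2Y}\bigl(\ind_\PP(n)-\beta_2(n)\bigr)V(n)
\ge\bigl(0.01-o(1)\bigr)\frac Y{\log Y}.
\]
By \eqref{eq:Pi}, there are $\gg Y^{1-\kappa}(\log Y)^{-k}$ tuples
$(r,\ell_1,\dots,\ell_k)$ with $Y<r\le2Y$, $\ell_i\in\cL_i$ and
$ar\equiv\ell_1\cdots\ell_k\pmod q$. Different choices of $U_1,\dots,U_{k-1}$ give
different tuples, so we obtain $\gg Y^{1-\kappa}/\log Y$ tuples in all. The prime
$r$ determines the product $\ell_1\cdots\ell_k<q$. This product has $O(1)$ prime
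factors exceeding $Y^{1/(14k)}$, so each $r$ occurs in $O(1)$ tuples. Finally,
$r\in\cR(\alpha;Y,\eps Y^{-\kappa})$ by \eqref{eq:support}.
\end{proof}

\section{Sieve estimates for thin parallelograms}

This section contains the upper bounds needed in the metric argument.
Lemma~\ref{lem:lines} arranges the integer points of a parallelogram on long
segments. Sieving one coordinate along these segments gives
Lemma~\ref{lem:oneprime}, and sieving both gives Lemma~\ref{lem:twoprimes}.

\begin{lemma}\label{lem:lines}
Let $K\subset\RR^2$ be a closed parallelogram of area $Z>0$ centered at the
origin. There are a basis $\mathbf a,\mathbf b$ of $\ZZ^2$ and positive numbers
$H,J$ with
\[
H\mathbf a\in K,\qquad HJ=Z,\qquad H\ge\tfrac12\sqrt Z,\qquad J\le2\sqrt Z,
\]
such that $|j|\le J$ whenever $i\mathbf a+j\mathbf b\in K$. For each $j$, the
corresponding values of $i$ lie in an interval of length $2H$.
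\end{lemma}

\begin{proof}
Let $H$ be maximal such that $H\mathbf a\in K$ for some nonzero
$\mathbf a\in\ZZ^2$, and put $J=Z/H$. Minkowski's theorem gives $H\ge\sqrt Z/2$.
By maximality $\mathbf a$ is primitive, so it extends to a basis. If
$\mathbf v=i\mathbf a+j\mathbf b\in K$, then $K$ contains the parallelogram with
vertices $\pm\mathbf v,\pm H\mathbf a$, whence $2H|j|\le Z$. If also
$i'\mathbf a+j\mathbf b\in K$, then $\frac12(i-i')\mathbf a\in K$, whence
$|i-i'|\le2H$.
\end{proof}

We write $\mathbf a=(a,a')$ and $\mathbf b=(b,b')$ in the next two proofs.

\begin{lemma}\label{lem:oneprime}
Fix an irrational $c$ and $\gamma>0$. For large $Y$ and $Y^{\gamma-1}\le\delta\le1$,
\[
\#\{r\in\PP:\ Y<r\le2Y,\ \dist{cr}\le\delta\}\ll\frac{\delta Y\log\log Y}{\log Y}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lines} to $K=\{(u,v):|u|\le2Y,\ |cu-v|\le\delta\}$, so that
$Z=8\delta Y$. Each prime counted gives a point $(r,s)\in K$. It is primitive,
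since $r\mid s$ would imply $\dist c\le1/Y$. Hence $j=0$ accounts for at most one
prime. If $a=0$, then $r=|j|\le J<Y$, which is impossible. Otherwise
$0<|a|\le Y$, and for each $j$ with $0<|j|\le J$ the Brun--Titchmarsh inequality
bounds the number of primes $ai+bj$ by
\[
\ll\frac{|a|}{\varphi(|a|)}\frac H{\log H}\ll\frac{H\log\log Y}{\log Y}.
\]
Summing over $j$ completes the proof.
\end{proof}

For large $X$ put
\[
T=\exp\Bigl(\frac{3\log X}{\log\log X}\Bigr).
\]
Since $4\log2<3$, the maximal order of the divisor function gives
\begin{equation}\label{eq:divisor}
d(m)(\log X)^2\le T\qquad(1\le m\le X^4).
\end{equation}

\begin{lemma}\label{lem:twoprimes}
Fix $C\ge1$ and $\gamma>0$. Let $X$ be large, let $n,n'$ be integers with
$X\le n'\le n\le X^{3/2}$, and let $X^\gamma/n'\le\delta\le1$. The number of pairs
of distinct primes $p,p'\in[X/C,Cn]$ with $|pn'-p'n|\le C\delta n$ is
\begin{equation}\label{eq:twoprimes}
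\ll\frac{\delta n\log\log X}{(\log X)^2}.
\end{equation}
For given $n'$ and $\delta$, the factor $\log\log X$ may be omitted for all but
$O(T^3/\delta)$ values of $n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lines} to $K=\{(u,v):|u|\le Cn,\ |un'-vn|\le C\delta n\}$.
Here $Z=4C^2\delta n$, so $\log H\gg\log X$ and $J\ll X^{3/4}$. From
$H\mathbf a\in K$ we obtain
\begin{equation}\label{eq:short}
|a|\le\frac{Cn}H\ll\frac J\delta,\qquad |an'-a'n|\le\frac{C\delta n}H\ll J.
\end{equation}
Since $n,n'\ge X$, the second bound shows that $a$ and $a'$ are both nonzero.
Together the bounds give $|a|,|a'|\le n$. Put $m=|aa'|\le X^3$.

The point $(p,p')=(ai+bj,a'i+b'j)$ is primitive, so $j=0$ accounts for at most one
pair. If $j\ne0$, then $(j,m)=1$, because a common prime factor would divide $p$
or $p'$ and be at most $J<X/C$. For such $j$, the product $(ai+bj)(a'i+b'j)$ has two
roots $i$ modulo each prime not dividing $mj$. It has at least one root modulo
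every prime, because $(a,a')=1$. The upper-bound sieve \cite[Theorem~2.2]{HR}
therefore shows that the number of pairs is
\begin{equation}\label{eq:singular}
\ll1+\frac H{(\log X)^2}\,\mathfrak S,\qquad
\mathfrak S=\sum_{\substack{1\le j\le J\\(j,m)=1}}\frac{mj}{\varphi(mj)}.
\end{equation}
Clearly $\mathfrak S\ll J\log\log X$, which proves \eqref{eq:twoprimes}.

On the other hand, $j/\varphi(j)\le\sum_{h\mid j}1/\varphi(h)$. By
\eqref{eq:divisor},
\[
\mathfrak S\le\frac m{\varphi(m)}\sum_{h\le J}\frac1{\varphi(h)}
\Bigl(\frac{J\varphi(m)}{hm}+d(m)\Bigr)\ll J+d(m)(\log X)^2\ll J+T .
\]
Thus the factor $\log\log X$ is unnecessary when $J\ge T$. If $J<T$, then
\eqref{eq:short} leaves $O(T^2/\delta)$ possibilities for $a$ and $y=an'-a'n$,
independently of $n$. Given these, $n$ divides the nonzero integer $an'-y$, whose
absolute value is at most $X^4$. By \eqref{eq:divisor} there are at most $T$ such $n$.
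\end{proof}

\section{Overlaps across scales and a mean-square bound}

We now prove a metric statement for a single inequality with prime denominator
and numerator in an arbitrary set. Its first alternative gives the sharp
logarithm in Theorem~\ref{thm:main}. Its second requires information at one
dyadic scale only.

\begin{proposition}\label{prop:metric}
Fix $0<\lambda<1$, $b\ge0$ and $\eps>0$, and put
\[
\psi(t)=t^{-\lambda}(\log t)^b,\qquad g(n)=\frac{\psi(n)}{\log n}.
\]
Let $X$ run through a sequence tending to infinity. For each $X$ let $\cN_X$ be a
set of integers in $[X,X^{3/2}]$, and put $G_X=\sum_{n\in\cN_X}g(n)$. Assume one of
the following:
\begin{enumerate}
\item[(a)] $G_X\gg1$, and each interval $(Y,2Y]$ contributes $O(1/\log X)$ to $G_X$;
\item[(b)] $G_X\ge X^\gamma$ for a fixed $\gamma>0$.
\end{enumerate}
Then, for almost every $y>0$, there are infinitely many $X$ for which
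\begin{equation}\label{eq:single}
0<py-n<\eps\psi(n)
\end{equation}
has a solution with $p\in\PP$ and $n\in\cN_X$.
\end{proposition}

\begin{proof}
Fix $0<A<B$. Let $E_n$ be the set of $y\in[A,B]$ satisfying \eqref{eq:single} for
some prime $p$, and put $F_X=\sum_{n\in\cN_X}\ind_{E_n}$. For large $n$, different
primes give disjoint subsets of $[A,B]$. For each fixed interval
$[u,v]\subset[A,B]$, the prime number theorem gives
\begin{equation}\label{eq:first}
|E_n\cap[u,v]|=\eps\psi(n)\Bigl(\sum_{n/v<p\le n/u}\frac1p+O\Bigl(\frac1n\Bigr)\Bigr)
=\Bigl(\eps\log\frac vu+o(1)\Bigr)g(n).
\end{equation}

We claim that
\begin{equation}\label{eq:second}
\int_A^BF_X(y)^2\,dy\ll G_X^2 .
\end{equation}
The diagonal terms contribute $O(G_X)$ by \eqref{eq:first}, and $G_X\gg1$. Let
$n'<n$ belong to $\cN_X$, and put $\delta=\eps\psi(n')$ and $C=\max\{1,B,2/A\}$. If
$y\in E_n\cap E_{n'}$, then $py=n+t$ and $p'y=n'+t'$ for some primes $p,p'$ and
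some $t,t'\in(0,\delta)$. These primes are distinct and lie in $[X/C,Cn]$, and
\[
|pn'-p'n|=|p't-pt'|\le C\delta n .
\]
Each pair $(p,p')$ accounts for a set of $y$ of measure $O(\psi(n)/n)$. Since
$\delta n'\gg X^{1-\lambda}$, Lemma~\ref{lem:twoprimes} applies. It supplies a set
$\mathcal E(n')$ of $O(T^3/\psi(n'))$ elements $n>n'$ of $\cN_X$ such that
\[
|E_n\cap E_{n'}|\ll
\begin{cases}
g(n)g(n')&\text{if }n\notin\mathcal E(n'),\\
g(n)g(n')\log\log X&\text{if }n\in\mathcal E(n').
\end{cases}
\]
Thus \eqref{eq:second} will follow from
\begin{equation}\label{eq:exceptional}
\sum_{n\in\mathcal E(n')}g(n)\ll\frac{G_X}{\log\log X}.
\end{equation}

In case (b), the sum is $O(T^3)=X^{o(1)}$, because $g(n)\le\psi(n')$. In case (a),
the terms with $n\le n'T^{4/\lambda}$ lie in $O(\log T)$ dyadic intervals, so they
contribute
\[
\ll\frac{\log T}{\log X}\ll\frac1{\log\log X}.
\]
The other terms satisfy $g(n)\ll\psi(n')T^{-4}$ and contribute $O(1/T)$. This
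proves \eqref{eq:exceptional}, and hence \eqref{eq:second}.

The functions $F_X/G_X$ are therefore bounded in $L^2([A,B])$. By \eqref{eq:first}
and the density of step functions, they converge weakly to $\eps/y$. For any $X_0$,
let $E$ be the measurable set of $y\in[A,B]$ at which $F_X(y)=0$ for all
$X\ge X_0$. Then
\[
\int_E\frac\eps y\,dy=\lim_{X\to\infty}\frac1{G_X}\int_EF_X(y)\,dy=0,
\]
so $|E|=0$. A countable union over $X_0$, $A$ and $B$ finishes the proof.
\end{proof}

\section{Completion of the metric argument}

Two lemmas relate the system \eqref{eq:system} to the sets $\cR(\pm c;Y,\delta)$.
The first produces solutions, and the second covers them. We then deduce the
results stated in the introduction.

\begin{lemma}\label{lem:transfer}
Let $c>0$. Let $\psi$ and $\Psi$ be functions of the form $t^{-\lambda}(\log t)^b$
with $0<\lambda<1$ and $b\ge0$, such that $\psi(t)\le\Psi(t)$ for large $t$. Let
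$\alpha\in\{c,-c\}$. Suppose that for each fixed $0<\eps\le1$ there is $\gamma>0$
for which one of the following holds:
\begin{enumerate}
\item[(a)] $\psi(t)\Psi(t)=t^{-1}\log t$, and for arbitrarily large $X$ one has
\[
\#\cR(\alpha;Y,\eps\Psi(Y))\gg\frac{Y\Psi(Y)}{\log Y}
\quad\text{for all powers of two }Y\in[X,X^{1+\gamma}];
\]
\item[(b)] $\#\cR(\alpha;Y,\eps\Psi(Y))\ge Y^\gamma/\psi(Y)$ for arbitrarily large $Y$.
\end{enumerate}
Then $W_c(\psi,\Psi)$ is full if $\alpha=c$, and $W_c(\Psi,\psi)$ is full if $\alpha=-c$.
\end{lemma}

\begin{proof}
It suffices to treat $x$ in a fixed interval $[A,B]\subset(0,\infty)$. Fix $\eps$
sufficiently small in terms of $A,B,c,\psi,\Psi$. We may assume that $\gamma\le1/4$.

In case (a), select $\asymp Y\Psi(Y)/\log Y$ primes from each of the
$\asymp\log X$ sets in the hypothesis. In case (b), put $X=Y$ and select all the
primes in the set. To a selected prime $r$ attach the integer $n=r$ if $\alpha=c$,
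and $n=\lceil cr\rceil$ if $\alpha=-c$. For large $X$ these integers are distinct,
since in the second case $n-cr=\{-cr\}=o(1)$. They lie in $[X',X'^{3/2}]$, where
$X'=\min\{1,c\}X$. In case (a), each value of $Y$ contributes
\[
\asymp\frac{Y\Psi(Y)\psi(Y)}{(\log Y)^2}\asymp\frac1{\log X}
\]
to $\sum g(n)$. In case (b), we have $\sum g(n)\gg X^\gamma/\log X$. Thus
Proposition~\ref{prop:metric} applies in both cases.

If $\alpha=c$, take $y=x$ and $s=\lfloor cr\rfloor$. A solution of
\eqref{eq:single} satisfies
\[
0<px-r<\eps\psi(r),\qquad
0<pcx-s=c(px-r)+\{cr\}<c\eps\psi(r)+\eps\Psi(Y).
\]
If $\alpha=-c$, take $y=cx$ and $s=n$. A solution of \eqref{eq:single} now satisfies
\[
0<pcx-s<\eps\psi(s),\qquad
0<c(px-r)=(pcx-s)+\{-cr\}<\eps\psi(s)+\eps\Psi(Y).
\]
In each case $p\asymp r\asymp s\asymp Y$, with constants depending only on
$A,B,c$. By the choice of $\eps$, these are solutions of the required system once
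$X$ is large.
\end{proof}

\begin{lemma}\label{lem:cover}
Fix $c>0$ and $0<A<B$, and fix functions $\psi_1,\psi_2$ of the form
$t^{-\lambda}(\log t)^b$ with $\lambda>0$ and $b\in\RR$. Put
$\psi=\min\{\psi_1,\psi_2\}$ and $\Psi=\max\{\psi_1,\psi_2\}$. Let $r$ be a large
prime. If $r$ occurs in a solution of \eqref{eq:system} with $x\in[A,B]$, then
$\dist{cr}\ll\Psi(r)$. The set of such $x$ is covered by $O(r/\log r)$ intervals of
length $O(\psi(r)/r)$.
\end{lemma}

\begin{proof}
In any such solution, $p\asymp r$ and $cr-s=(pcx-s)-c(px-r)\ll\Psi(r)$. Thus $r$
determines $s$ and leaves $O(r/\log r)$ choices of $p$. For each of them,
\eqref{eq:system} confines $x$ to an interval of length $O(\psi(r)/r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take $\psi(t)=t^{\kappa-1}\log t$ and $\Psi(t)=t^{-\kappa}$. Since
$\theta(-c)=\theta(c)$, Proposition~\ref{prop:lower} verifies hypothesis (a) of
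Lemma~\ref{lem:transfer} for both $\alpha=c$ and $\alpha=-c$.

For (ii), Lemmas~\ref{lem:oneprime} and~\ref{lem:cover} show that the $x\in[A,B]$
admitting a solution with $Y<r\le2Y$ have measure
\[
\ll\frac{Y\Psi(Y)\log\log Y}{\log Y}\cdot\frac{\psi(Y)}{\log Y}
=(\log Y)^{b_1+b_2-2}\log\log Y,
\]
where $\psi,\Psi$ are as in Lemma~\ref{lem:cover}. This is summable over powers of
two $Y$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
Intersect the full sets of Theorem~\ref{thm:main}(i) over all rational
$\kappa\in(0,\theta(c))$. Given $\sigma$ and $\tau$, choose such a $\kappa$ with
$\min\{\sigma,\tau\}<\kappa<1-\max\{\sigma,\tau\}$. For large $p$, one of the two
systems in the theorem implies the required inequalities.
\end{proof}

\begin{remark}\label{rem:matomaki}
When $\min\{\sigma,\tau\}<1/3$, Corollary~\ref{cor:powers} can be proved without
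Lemma~\ref{lem:zerofree}. Choose $\kappa$ as above with $\kappa<1/3$, let $a/Q$ be a
convergent to $\alpha=\pm c$, and put $Y=Q^{2/(1+\kappa)}$. Matom\"aki's proof
\cite{Matomaki2009}, as recorded in the derivation of \cite[Lemma~2.1]{Jiang}, gives
$\gg Y^{1-\kappa}/\log Y$ primes $r\in(Y,2Y]$ for which $ar$ has a residue modulo $Q$
in $[1,3Y^{(1-\kappa)/2}]$. If we use only convergents $a/Q<\alpha$, these primes
satisfy $0<\{\alpha r\}\le5Y^{-\kappa}$. Hypothesis (b) of Lemma~\ref{lem:transfer}
then holds with $\psi(t)=t^{-\max\{\sigma,\tau\}}$ and
$\Psi(t)=t^{-\min\{\sigma,\tau\}}$. It remains to intersect over rational $\sigma,\tau$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
For the first assertion take $\Psi(t)=t^{-\kappa}$. For the second take
$\Psi(t)=(t^{-1}\log t)^{1/2}$ and $\kappa=1/2$. Fix $\eps=1/i$ with $i$ a positive
integer, and fix a smooth $f\ge0$ supported in $[1/3,2/3]$ with integral $1$. For a
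large power of two $Y$, put $\delta=\eps\Psi(Y)$, let $P$ be the number of primes in
$(Y,2Y]$, and consider
\[
S(\alpha)=\sum_{Y<r\le2Y}\sum_{s\in\ZZ}f\Bigl(\frac{\alpha r-s}\delta\Bigr)
=\delta\sum_{Y<r\le2Y}\sum_{h\in\ZZ}\widehat f(\delta h)e(hr\alpha).
\]
If $hr=h'r'\ne0$ and $r\ne r'$, then $(h,h')=(jr',jr)$ for some $j\ne0$. Since
$\widehat f(t)\ll(1+|t|)^{-1}$, Parseval's identity gives
\begin{equation}\label{eq:variance}
\int_0^1|S(\alpha)-\delta P|^2\,d\alpha
\ll\delta P+\delta^2P^2\sum_{j\ge1}(\delta jY)^{-2}\ll\delta P .
\end{equation}

Call $\alpha$ bad at scale $Y$ if $\#\cR(\alpha;Y,\delta)<\delta P/(2\max f)$. If
$|\alpha'-\alpha|\le\delta/(8Y)$, every prime contributing to $S(\alpha')$ belongs to
$\cR(\alpha;Y,\delta)$. For bad $\alpha$ it follows that $S(\alpha')<\delta P/2$. By
\eqref{eq:variance}, this inequality holds on a set of measure $O(1/(\delta P))$ in
each period. Taking a maximal $\delta/(4Y)$-separated set of bad points, we see that
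the bad points in a period are covered by $O(\delta^{-2}\log Y)=Y^{2\kappa+o(1)}$
intervals of length $\delta/Y=Y^{-1-\kappa+o(1)}$.

The numbers that are bad at infinitely many scales therefore form a set of
Hausdorff dimension at most $2\kappa/(1+\kappa)$. The same is true of the union of
these sets and their negatives over all $i$. For $c$ outside this union, hypothesis
(a) of Lemma~\ref{lem:transfer} holds for $\alpha=\pm c$ and every $\eps$, with
$\psi(t)=t^{-1}\log t/\Psi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
If $\kappa<\kappa^*(c)$, then \eqref{eq:series} diverges at some
$\kappa'\in(\kappa,1]$. Put $\gamma=(\kappa'-\kappa)/2$. Infinitely many dyadic
intervals $(Y,2Y]$ must contain at least $2Y^{\kappa+\gamma}$ primes with
$\dist{cr}<r^{-\kappa'}$. For one choice of $\alpha=\pm c$ we thus have
$\#\cR(\alpha;Y,Y^{-\kappa'})\ge Y^{\kappa+\gamma}$ for arbitrarily large $Y$. Hence
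hypothesis (b) of Lemma~\ref{lem:transfer} holds with $\psi(t)=\Psi(t)=t^{-\kappa}$.

If $\kappa>\kappa^*(c)$, then \eqref{eq:series} converges at some $\kappa'<\kappa$. By
Lemma~\ref{lem:cover}, a large prime $r$ occurs in a solution with $x\in[A,B]$ only if
$\dist{cr}<r^{-\kappa'}$, and then only for a set of $x$ of measure $O(r^{-\kappa'})$.
The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Suppose first that $\sigma\ge\tau$. Then $\tau<\theta(c)<1/2<\sigma$. By
Lemmas~\ref{lem:oneprime} and~\ref{lem:cover}, the $x\in[A,B]$ admitting a solution with
$Y<r\le2Y$ are covered by $O(Y^{2-\tau})$ intervals of length $O(Y^{-1-\sigma})$. This
gives the upper bound.

For the lower bound, take $\tau<\kappa<\theta(c)$ and $0<v<(2-\kappa)/(1+\sigma)$, so
that $v<1$. Consider the pairs of primes $(p,r)$ with $r/p\in[1,2]$ and
$0<\{cr\}<r^{-\kappa}$. The proof of Theorem~\ref{thm:main}(i) shows that almost every
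point of $[1,2]$ belongs to infinitely many of the intervals
\[
I_{p,r}=\Bigl(\frac rp,\ \frac rp+p^{\kappa-2}\log p\Bigr).
\]
Put $I'_{p,r}=(r/p,\,r/p+p^{-1-\sigma})$. For large $p$, every $x\in I'_{p,r}$ satisfies
\[
0<px-r<p^{-\sigma},\qquad 0<pcx-\lfloor cr\rfloor<cp^{-\sigma}+r^{-\kappa}<p^{-\tau}.
\]

We use the mass transference principle of Beresnevich and Velani \cite{BV} in the
following form. Let a sequence of intervals have radii tending to zero, and replace
each by the concentric interval whose radius is raised to the power $v$. If the
enlarged intervals cover almost every point of $[1,2]$ infinitely often, then the limit
superior of the original intervals has Hausdorff dimension at least $v$. For large $p$,
the enlargement of $I'_{p,r}$ contains $I_{p,r}$, because $v(1+\sigma)<2-\kappa$. Hence
$\dim_{\mathrm H}W_c(t^{-\sigma},t^{-\tau})\ge v$. Letting $v$ increase to its bound and
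$\kappa$ decrease to $\tau$ gives the result.

If $\tau>\sigma$, interchange the two exponents and argue in the same way with $y=cx$,
the fractions $\lceil cr\rceil/p$ and the condition $0<\{-cr\}<r^{-\kappa}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG2015}
S.~Baier and A.~Ghosh, \emph{Diophantine approximation on lines with prime
constraints}, Q. J. Math. \textbf{66} (2015), 1--12.

\bibitem{BV}
V.~Beresnevich and S.~Velani, \emph{A mass transference principle and the
Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2)
\textbf{164} (2006), 971--992.

\bibitem{Davenport}
H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{HR}
H.~Halberstam and H.-E.~Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{Harman1988}
G.~Harman, \emph{Metric Diophantine approximation with two restricted variables.
III. Two prime numbers}, J. Number Theory \textbf{29} (1988), 364--375.

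\bibitem{HarmanMetric}
G.~Harman, \emph{Metric Number Theory}, Oxford University Press, 1998.

\bibitem{HarmanSieve}
G.~Harman, \emph{Prime-Detecting Sieves}, Princeton University Press, 2007.

\bibitem{HJ2002}
G.~Harman and H.~Jones, \emph{Metrical theorems on restricted Diophantine
approximations to points on a curve}, J. Number Theory \textbf{97} (2002), 45--57.

\bibitem{HB1996}
D.~R.~Heath-Brown, \emph{The largest prime factor of the integers in an interval},
Sci. China Ser. A \textbf{39} (1996), 449--476.

\bibitem{Irving}
A.~J.~Irving, \emph{Diophantine approximation with products of two primes},
arXiv:1302.6061.

\bibitem{Jiang}
Z.~Jiang, \emph{Metric Diophantine approximation with primes on irrational lines},
arXiv:2610.36380.

\bibitem{JiangCurves}
Z.~Jiang, \emph{Metric Diophantine approximation on power curves}, arXiv:2612.00696.

\bibitem{Jones2001}
H.~Jones, \emph{Khintchine's theorem in $k$ dimensions with prime numerator and
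denominator}, Acta Arith. \textbf{99} (2001), 205--225.

\bibitem{LS}
S.-K.~Leung and S.~Sachpazis, \emph{Diophantine approximation by primes and
Landau--Siegel zeros}, arXiv:2609.30207.

\bibitem{Li}
R.~Li, \emph{On prime-producing sieves and distribution of $\alpha p-\beta$ mod $1$},
arXiv:2504.13195.

\bibitem{Matomaki2009}
K.~Matom\"aki, \emph{The distribution of $\alpha p$ modulo one}, Math. Proc.
Cambridge Philos. Soc. \textbf{147} (2009), 267--283.

\bibitem{OpenAI}
OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane
$\operatorname{Re}s>7/8$}, preprint, 30 September 2026,
\url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
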